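\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\dlb}{D_{\underline B*}}
\newcommand{\hF}{\widehat F}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Generic H\"older level sets and computability]{The dimension of generic H\"older level sets on self-similar sets is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

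\begin{abstract}
The H\"older thickness $D_*(\alpha,F)$ of a fractal $F$ is the Hausdorff dimension of the level sets of the generic $1$-H\"older-$\alpha$ function on $F$. We show that no algorithm can estimate it, even for fractal cubes, the self-similar sets obtained by repeating a pattern of subcubes. It is already undecidable whether a fractal cube in $\R^3$ is totally disconnected. Every upper semicomputable number $t\ge0$ is the H\"older thickness of a connected fractal cube, for all $\alpha<1$ at once. We deduce that the topological Hausdorff dimensions of fractal cubes are exactly $0$ and the upper semicomputable numbers in $[1,\infty)$. The same is true of their conformal dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function on a fractal $F$ has small level sets if it can lead them through the places where $F$ is narrow. The level sets of a generic function therefore measure how thick $F$ is, and one would like to calculate their dimension from a description of $F$.

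For generic continuous functions on a Euclidean cube this was done by Kirchheim \cite{Kir}. Balka, Buczolich and Elekes \cite{BBE} expressed the answer on a general compact space through the topological Hausdorff dimension $\dim_{tH}F$, which was later studied for fractal squares in \cite{MZ}.

Buczolich, Maga and V\'ertesy \cite{BMV1} introduced the corresponding quantity $D_*(\alpha,F)$ for generic $1$-H\"older-$\alpha$ functions, and estimated it for the Sierpi\'nski triangle in \cite{BMV2,BMV3}. Buczolich and Maga \cite{BM} added its box dimension variants, among them $\dlb(\alpha,F)$ for the lower box dimension. They pointed out that the upper estimates came from functions whose level sets consist of planar cross-sections. In order to estimate these quantities in general, they asked for a robust method of constructing other functions \cite[Question~5.1]{BM}.

We study the limits of any such method on fractal cubes. These are obtained by dividing the unit cube into $N^d$ equal subcubes, keeping some of them, and repeating the pattern. They are self-similar sets satisfying the open set condition, with one contraction ratio and no rotations, and their Hausdorff dimension is read off from the pattern.

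Our first main result, Theorem~\ref{thm:undecidable}, says that their thickness cannot be read off from the pattern by any algorithm. For $\dim_HF\ge1$ one has the trivial bounds $0\le D_*(\alpha,F)\le\dim_HF-1$. Among fractal cubes in $\R^3$ of dimension at most $2+\varepsilon$, no algorithm separates the totally disconnected ones, for which $D_*(\alpha,F)=0$, from those with $D_*(\alpha,F)\ge1-\varepsilon$. The same gap in thickness is undecidable for connected fractal cubes in $\R^4$. It follows that the classification of fractal cubes up to homeomorphism, or up to bi-Lipschitz equivalence, is undecidable too.

Our second main result, Theorem~\ref{thm:values}, describes the values. A number $t\ge0$ satisfies
\[
D_*(\alpha,F)=\dlb(\alpha,F)=t\qquad\text{for all }0\le\alpha<1
\]
for some connected fractal cube $F$ if and only if it is \emph{upper semicomputable}, that is, the infimum of a computable sequence of rationals. The same condition describes when $1+t$ is the topological Hausdorff dimension of a fractal cube. The upper estimates in the proof come from functions which are not built from planar cross-sections, and they are sharp.

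Both theorems also apply to the Ahlfors regular version of Pansu's conformal dimension \cite{Pan}. It is given by a limit of finite variational problems \cite{Car}, and it has been estimated numerically for the Sierpi\'nski carpet \cite{Kwa}. We find that in general it cannot be computed, and that its nonzero values on fractal cubes are exactly the upper semicomputable numbers in $[1,\infty)$.

The closest earlier results known to us are those of Dube \cite{Dub} and of Jolivet and Kari \cite{JK}. They proved undecidability of intersection and interior problems for affine systems, using different contraction ratios in different directions. For fractal cubes it is a finite matter to decide whether two pieces meet, and in the plane there are simple criteria for total disconnectedness \cite{LLR}. The model for our description of the values is the theorem of Hochman and Meyerovitch \cite{HM} on entropies of multidimensional shifts of finite type, and we borrow their way of enforcing a frequency. We also use Hooper's theorem on immortal Turing machines \cite{Hoo}, which Kari \cite{Kar} applied to tilings of the hyperbolic plane, and the folded graphs of Stallings \cite{Sta}. Entropy of Turing machines was shown to be uncomputable in \cite{DB}.

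The idea is to let one step of a computation take place between two consecutive scales. Our patterns are bundles of wires. A path of cubes at one level is followed by a path at the next level only if a finite automaton accepts its sequence of turns, and the turns of the new path spell the output of the automaton. Thus a continuum survives in the limit only if the computation never stops, and the thickness counts the computations.

Section~\ref{sec:prelim} contains the notation and the results that we quote.

In Section~\ref{sec:basic} we prove upper semicomputability and a criterion for upper estimates.

In Section~\ref{sec:construction} we turn a machine into a fractal cube, and in Section~\ref{sec:dim} we estimate its thickness.

The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists open problems.

\section{Notation and preliminaries}\label{sec:prelim}

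Let $F\subset\R^d$ be compact. For $0<\alpha<1$, let $C_1^\alpha(F)$ be the space of functions $f:F\to\R$ with $|f(x)-f(y)|\le|x-y|^\alpha$, with the supremum metric. Let $C_1^0(F)$ be the space of all continuous functions. Write $D_*^f(F)$ for the essential supremum of $\dim_Hf^{-1}(r)$ with respect to Lebesgue measure in $r$, counting empty level sets as having dimension $0$. As in \cite{BMV1,BM},
\[
D_*(\alpha,F)=\sup_{\mathcal G}\ \inf_{f\in\mathcal G}D_*^f(F),
\]
where $\mathcal G$ runs over the dense $G_\delta$ subsets of $C_1^\alpha(F)$. Using lower box dimension instead, we get $\dlb(\alpha,F)\ge D_*(\alpha,F)$.

The topological Hausdorff dimension $\dim_{tH}F$ is the infimum of those $s$ for which $F$ has a basis of open sets with boundaries of Hausdorff dimension at most $s-1$. In this definition $\dim_H\emptyset=-1$.

\begin{theorem}[\cite{BBE}]\label{thm:BBE}
Let $F$ be compact and not totally disconnected. Then $D_*(0,F)=\dim_{tH}F-1$. If $S\subset F$ and $F\setminus S$ has topological dimension at most $0$, then $\dim_{tH}F\le1+\dim_HS$.
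\end{theorem}

Let $N\ge2$, and let $\cD\subset\{0,\dots,N-1\}^d$ be a set of at least two \emph{digits}. The \emph{fractal cube} with these data is the nonempty compact set $F$ with $NF=F+\cD$. Its Hausdorff dimension is $\log\#\cD/\log N$.

We regard each finite $G\subset\Z^d$ as a graph, in which two points are adjacent if they differ by a coordinate vector $\pm e_i$. Put
\[
G^{(0)}=G,\qquad G^{(n+1)}=NG^{(n)}+\cD .
\]
The vertex $Nu+x$, $x\in\cD$, lies \emph{over} $u$, and we use this word across several levels as well. For $u\in G^{(n)}$ we call $N^{-n}(u+F)$ a \emph{cell}, and $N^{-n}(u+[0,1]^d)$ a \emph{cube}, of level $n$ of $G+F$. The cells of each level cover $G+F$. Those of $F$ correspond to $G=\{0\}$. We write $|Q|$ for the side length of a cube $Q$, and $cQ$ for the concentric cube with side $c|Q|$.

For a cube $Q$ of $F$ of level $n$, let $\Gamma_k(Q)$ be the family of \emph{chains} of cubes of $F$ of level $n+k$ inside $3Q$ such that consecutive cubes intersect, the first meets $Q$, and the last meets the boundary of $3Q$. Up to homothety this family depends only on $k$ and on the \emph{type} of $Q$, meaning the pattern of level $n$ cubes in $3Q$. There are finitely many types. A weight $\rho\ge0$ on cubes is \emph{admissible} if its sum over the distinct cubes of each chain is at least $1$. Set
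\[
M_{p,k}=\max_Q\ \min\Big\{\sum_R\rho(R)^p:\rho\text{ is admissible for }\Gamma_k(Q)\Big\}.
\]
Optimal weights are at most $1$, so $M_{p,k}$ is non-increasing in $p$.

The \emph{conformal dimension} $\dim_CF$ is the infimum of the dimensions of Ahlfors regular metric spaces quasisymmetrically equivalent to $F$. We only need the following description.

\begin{theorem}[Carrasco Piaggio \cite{Car}]\label{thm:Car}
For every fractal cube,
\[
\dim_CF=\inf\{p>0:\liminf_{k\to\infty}M_{p,k}=0\}.
\]
\end{theorem}

The theorem is stated in \cite{Car} with chains of balls. Passing between balls and cubes costs only constant factors and a bounded shift of $k$.

A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals, and \emph{computable} if an algorithm approximates it to any requested precision. Some upper semicomputable numbers are not computable, for instance $1-\sum_{n\in H}2^{-n}$ with $H$ the halting set.

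A one-tape Turing machine is \emph{immortal} if it runs forever from some state and some contents of its two-way infinite tape. The contents need not be eventually blank.

\begin{theorem}[Hooper \cite{Hoo}]\label{thm:Hooper}
It is undecidable whether a Turing machine is immortal.
\end{theorem}

\section{Basic results for fractal cubes}\label{sec:basic}

We begin with the restriction on the possible values. The submultiplicativity argument in its proof is standard, see \cite{BK,Car}.

\begin{proposition}\label{prop:usc}
For every fractal cube $F$, the numbers $\dim_{tH}F$ and $\dim_CF$ are upper semicomputable.
\end{proposition}

\begin{proof}
The finite list of types of $F$ may be built into the algorithms below.

For $\dim_{tH}F$ we may assume that $F$ is not totally disconnected. Let $s>0$ be rational. An \emph{$s$-certificate} for $Q$ consists of an integer $k$ and a finite family $\cP(Q)$ of cubes $P\subset3Q$ of $F$ such that
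\[
|P|\le|Q|/4,\qquad\sum_{P\in\cP(Q)}|P|^s<|Q|^s/2,
\]
and every chain in $\Gamma_k(Q)$ has a cube contained in some $P$. Certificates can be enumerated. It is thus enough to show that all types have one if $1+s>\dim_{tH}F$, and that if all types have one, then $1+s\ge\dim_{tH}F$.

In the first case there is a relatively open $U\supset F\cap Q$ whose closure lies in the interior of $3Q$ and whose boundary in $F$ has dimension less than $s$. Cover a neighborhood of this boundary by finitely many small grid cubes with a small sum of $s$th powers, and keep those which are cubes of $F$. They form a certificate for large $k$. Otherwise a Hausdorff limit of chains would be a continuum in $F$ leaving $U$ without meeting its boundary.

In the second case put $\cP_0=\{Q\}$ and $\cP_{j+1}=\bigcup_{P\in\cP_j}\cP(P)$. The compact sets $\bigcup_{P\in\cP_j}5P$ decrease to a set $S_Q$ with $\mathcal H^s(S_Q)=0$. A continuum in $F$ which meets $Q$ and leaves $3Q$ meets a member of every $\cP_j$, by induction, so it meets $S_Q$. Let $S$ be a $G_\delta$ set of zero $\mathcal H^s$ measure containing all $S_Q$. Then $F\setminus S$ is a countable union of totally disconnected compact sets, and has topological dimension at most $0$. Now Theorem~\ref{thm:BBE} applies.

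For $\dim_CF$, let $k\ge2$, and take optimal weights $\rho$ for $\Gamma_k(Q)$ and $\rho_P$ for $\Gamma_{k'}(P)$, where $P$ runs over the cubes on which $\rho$ is defined. The weight $\sum_P\rho(P)\rho_P$ is admissible for $\Gamma_{k+k'}(Q)$, and at most $3^d$ of its terms are nonzero on any cube. Hence $M_{p,k+k'}\le3^{dp}M_{p,k}M_{p,k'}$. By Theorem~\ref{thm:Car}, $\dim_CF$ is the infimum of the rational $p>0$ such that $3^{dp}M_{p,k}<1$ for some $k\ge2$. These $p$ can be enumerated by searching through rational weights.
\end{proof}

Next we isolate what is needed for upper estimates. Call a fractal cube \emph{facial} if
\begin{itemize}
\item[(F1)] no digit has two coordinates in $\{0,N-1\}$;
\item[(F2)] $F$ meets $F+e_i$ for every $i$.
\end{itemize}
By (F1), if $u+F$ and $v+F$ are less than $1/N$ apart, then $u,v\in\Z^d$ are equal or adjacent. By (F2), the two sets then intersect.

\begin{definition}\label{def:thin}
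Let $z>0$ and $\ell\ge N$. A facial fractal cube $F$ is \emph{$(z,\ell)$-thin} if there is a constant $C$ with the following property. For every finite $G\subset\Z^d$ and every $\varphi:G\to\R$ changing by at most $1$ along edges, there is $f:G+F\to\R$ such that
\begin{itemize}
\item[(T1)] $|f-\varphi(u)|\le C$ on $u+F$, and $f=\varphi(u)$ there if $\varphi$ is constant within graph distance $2$ of $u$;
\item[(T2)] $\osc_Ef\le CN^{-n}$ for every cell $E$ of level $n$;
\item[(T3)] for each $p\ge1$, summing over the cells of level $n$, as $n\to\infty$,
\[
\sum_E(\osc_Ef)^p=O\Big(\sum_{j=0}^ne^{zj}\big(\ell^{-j}N^{j-n}\big)^{p-1}\Big).
\]
\end{itemize}
The constant in (T3) may depend on $G$ and $p$.
\end{definition}

\begin{lemma}\label{lem:thin}
If $F$ is $(z,\ell)$-thin, then $\dlb(\alpha,F)\le z/\log N$ for all $0\le\alpha<1$, and $\dim_CF\le1+z/\log\ell$.
\end{lemma}

\begin{proof}
Since $F$ is facial, (T2) gives $|f(x)-f(y)|\le2CN^2|x-y|$ whenever $|x-y|<1/N$.

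Let $f_0$ be a Lipschitz function on $F$, with H\"older-$\alpha$ constant less than $1$ if $\alpha>0$. Such functions are dense in $C_1^\alpha(F)$, by extension and mollification. Take $G=\{0\}^{(k)}$, so that $G+F=N^kF$, and choose a point $x_u$ in each level $k$ cell of $F$. Apply the definition to $\varphi(u)=cN^kf_0(x_u)$, with a small $c>0$ independent of $k$, and put $f_k(x)=c^{-1}N^{-k}f(N^kx)$. The difference $f_k-f_0$ has supremum norm $O(N^{-k})$ and Lipschitz constant $O(1)$. Its H\"older-$\alpha$ constant is therefore $O(N^{-k(1-\alpha)})$. Thus $f_k\in C_1^\alpha(F)$ for large $k$, and $f_k\to f_0$.

Let $a_n(f,r)$ be the number of level $n$ cells meeting $f^{-1}(r)$, and fix $s>z/\log N$. By (T3) with $p=1$ we have $\int a_n(f_k,r)\,dr=O(e^{zn})$. So for almost every $r$, $a_n(f_k,r)<N^{sn}$ for all large $n$. Consider the sets
\[
B_j(f)=\{r:a_n(f,r)\ge N^{sn}\text{ for all }n\ge j\}\subset f(F).
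\]
The condition $r\in B_j(f)$ is closed in $(f,r)$. Hence the functions for which $B_j(f)$ has measure less than $1/j$ form an open set, and we have just seen that it is dense. As $B_j(f)$ increases with $j$, all these sets are null for the generic $f$. This proves $\dlb(\alpha,F)\le s$.

For the second claim, rescale a cube $Q$ so that the cubes five levels below it are unit cubes, and let $G$ list those in $3Q$. Let $\varphi$ be $1$ on those inside $2Q$ and $0$ on the others. By (T1), $f=1$ on the level $0$ cells whose cubes meet $Q$, and $f=0$ on those whose cubes meet the boundary of $3Q$. Give each cube of level $n+1$ of $G+F$ the weight $\osc_Ef$, where $E$ is the cell of its parent. By (F1) and (F2), consecutive cubes of a chain have intersecting parent cells. Thus the weight is admissible for $\Gamma_{n+6}(Q)$. If $p>1+z/\log\ell$, the bound in (T3) tends to $0$. There are finitely many types, so $M_{p,k}\to0$.
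\end{proof}

\section{Fractal cubes which run a machine}\label{sec:construction}

A \emph{stack machine} has finitely many control states, finitely many stacks, a finite set $\Sigma$ of stack symbols, and a finite nonempty set of \emph{instructions}. An instruction has a source state and a target state. It either pushes a specified symbol onto a specified stack, or pops a specified symbol from a specified stack, or leaves the stacks alone.

In a sequence of instructions, each pop is matched with the latest earlier push onto the same stack which is not yet matched. If there is none, the pop is \emph{free}. The sequence is \emph{legal} if the target of each instruction is the source of the next one, and matched pairs have the same symbol. In other words, it can be executed from some state and some contents of the stacks.

We fix a stack machine and a dimension $d$ divisible by $3$. The construction has three steps. Instructions are turned into operations on words, letters into shapes of lattice paths, and finally everything is drawn in a cube.

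We use finite directed graphs with edges labelled by letters. An edge labelled $x$ may be traversed backwards, and then it reads $x^{-1}$. Words consist of letters and their inverses, and we never cancel in them. A \emph{run} on a word is a walk reading it. The graph is \emph{folded} if each letter and each inverse letter can be read in at most one way from each vertex. In a folded graph, a run on a given word is determined by its vertex at any one position.

\medskip\noindent\textbf{Step 1: operations on words.}
The alphabet $\Lambda$ consists of the control states and three letters $\mathsf a_i,\mathsf b_i,\mathsf c_i$ for each stack $i$. Put $m=4\#\Sigma$, and fix a bijection $\nu:\Sigma\times\{\mathsf a,\mathsf b,\mathsf c,\square\}\to\{0,\dots,m-1\}$. Define the code words
\[
[\sigma,x]_i=\mathsf c_i\,\mathsf a_i^{\nu(\sigma,x)}\,\mathsf b_i\,\mathsf a_i^{m-\nu(\sigma,x)} .
\]
For each instruction $\iota$ we define a folded graph $\cB_\iota$ over $\Lambda$. Each edge also has an \emph{output} word, which is inverted when the edge is traversed backwards.
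\begin{itemize}
\item If $\iota$ is a pop, the vertex set is $\Z/m\Z$. Otherwise there is one vertex.
\item Every vertex has a loop labelled by the source state of $\iota$, with empty output. It also has a loop for each letter of each stack on which $\iota$ does not act, with that letter as output.
\item If $\iota$ pushes $\sigma$ onto stack $i$, then for $x\in\{\mathsf a,\mathsf b,\mathsf c\}$ there is a loop labelled $x_i$ with output $[\sigma,x]_i$.
\item If $\iota$ pops $\sigma$ from stack $i$, there are edges $k\to k+1$ labelled $\mathsf a_i$ and a loop at $0$ labelled $\mathsf c_i$, all with empty output. At each of the four vertices $\nu(\sigma,x)$ there is a loop labelled $\mathsf b_i$. Its output is $x_i$, or the empty word if $x=\square$.
\end{itemize}

\medskip\noindent\textbf{Step 2: letters as shapes.}
Words in $e_1,\dots,e_d$ describe lattice paths, with $e_i^{-1}$ standing for the step $-e_i$. Number the letters of $\Lambda$ as $1,\dots,\#\Lambda$, and put $q=4\#\Lambda+4$. A \emph{block} is one of the words
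\[
e_i^q,\qquad\langle k\rangle=e_1^{4k}\,e_2^2e_1^2e_2^{-2}\,e_1^{q-4k-2}\quad(k\in\Lambda),
\]
or its inverse. Thus $\langle k\rangle$ is a segment with a bump, whose position records $k$. A concatenation of blocks \emph{spells} the word over $\Lambda$ obtained by dropping the straight blocks and replacing $\langle k\rangle^{\pm1}$ by $k^{\pm1}$.

Define a graph $\cA_\iota$ over $\{e_1,\dots,e_d\}$ as follows. Its \emph{main} vertices are the vertices of $\cB_\iota$. Attach to each of them $d$ directed cycles of length $q$, the $i$th having all its edges labelled $e_i$. For every edge $s\to s'$ of $\cB_\iota$ labelled $k$, add a path reading $e_2^2e_1^2e_2^{-2}$ from position $4k$ on the $e_1$-cycle of $s$ to position $4k+2$ on the $e_1$-cycle of $s'$. Mark one of the two $e_1$-edges of this path.

This graph is folded. From a main vertex, a straight block leads back to the same vertex, and $\langle k\rangle^{\pm1}$ acts exactly as $k^{\pm1}$ does in $\cB_\iota$.

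Each edge of $\cA_\iota$ gets a \emph{message}, a word over $\Lambda$ without inverse letters. The message starts with one or more copies of the target state of $\iota$. It continues with $[\sigma,\square]_i$ if $\iota$ pushes $\sigma$ onto stack $i$. On a marked edge it ends with the output of the corresponding edge of $\cB_\iota$. We choose the numbers of copies so that all messages, for all $\iota$, have the same length $\mu$.

\medskip\noindent\textbf{Step 3: the drawing.}
Given positive integers $K_\iota$, called \emph{multiplicities}, let $\cA$ be the disjoint union of $K_\iota$ copies of each $\cA_\iota$.

\begin{lemma}\label{lem:draw}
From the machine and $d$ one can compute a rational $\varepsilon_0>0$ and positive integers $L,N_0$ with the following property. If $N$ is a multiple of $N_0$ and all $K_\iota\le(\varepsilon_0N)^{d/3}$, then one can compute $\cD\subset\{0,\dots,N-1\}^d$ such that:
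\begin{itemize}
\item[(W1)] As an induced subgraph of the torus $\Z^d/N\Z^d$, the set $\cD$ is $\cA$ with every edge replaced by a path of $\ell=LN+4\mu$ edges. We call these paths \emph{wires}, and the vertices of $\cA$ \emph{hubs}.
\item[(W2)] The wire of an edge labelled $e_i$ has one step in which the $i$th coordinate passes from $N-1$ to $0$, and no other step wrapping around the torus.
\item[(W3)] The steps of each wire form a concatenation of blocks spelling its message. Between two of these blocks there is a turn from $\pm e_1$ to $\pm e_3$.
\item[(W4)] No digit has two coordinates outside $[3,N-4]$, and no hub has one.
\end{itemize}
\end{lemma}

\begin{proof}
First embed one copy of each $\cA_\iota$ in $\R^d/\Z^d$, using polygonal arcs with axis-parallel sides. We require all corners and vertices to be rational and off the walls $\{x_j=0\}$. An arc labelled $e_i$ must meet the walls only once, crossing $\{x_i=0\}$ in the direction $e_i$. Such an embedding exists because the degrees are at most $2d$, and finitely many segments do not disconnect an open cube when $d\ge3$.

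By adding small detours, arrange that each arc has a turn from $\pm e_1$ to $\pm e_3$, has a side in direction $e_1$ which misses the walls, and has the same integer length $L$. A drawing with these properties can be found by search.

Magnify it by $N$. We choose $N_0$ large and such that all corners and vertices now lie in $q\Z^d$. Replace the drawing of $\cA_\iota$ by $K_\iota$ of its translates by vectors of the form
\[
q\,(j_1,j_1,j_1,\ j_2,j_2,j_2,\ \dots),\qquad j_h\in\Z\cap[0,\varepsilon_0N].
\]
For small $\varepsilon_0$ all translates are disjoint. Indeed, two sufficiently close points of the original drawing lie on one side, or on two sides with a common endpoint, so they differ in at most two coordinates. Two of our vectors differ in at least three. For small $\varepsilon_0$ the translates also cross the walls in the same way, and satisfy (W4).

Finally, on each arc replace $\mu$ consecutive blocks $e_1^q$ of the chosen side by the blocks $\langle k\rangle$ of its message. This adds $4\mu$ steps. The arcs run along the edges of the lattice $q\Z^d$, and the bumps stay at distance at least $2$ from the other edges of this lattice and from their bumps. So the integer points of the drawing have no unwanted adjacencies.
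\end{proof}

Let $F$ be the fractal cube with these digits. It is facial: (F1) follows from (W4), and (W2) gives two digits differing by $(N-1)e_i$, which implies (F2).

As a subgraph of $\Z^d$, the set $\cD$ is a disjoint union of \emph{stars}, each made of a hub and the pieces of wires leading from it to the faces of the cube. Since $\cA$ is folded, each star has at most one leg ending on each face. Over an edge $\{u,u+e_i\}$ of a finite $G\subset\Z^d$, the graph $G^{(1)}$ contains one copy of every wire labelled $e_i$.

Consequently, a path in $G$ and a run of $\cA$ on its word of steps determine a path in $G^{(1)}$, made of the wires of the run. We call it a \emph{lift}. A \emph{tower} of height $J$ over an edge $\gamma_0$ of $G$ is a sequence of paths $\gamma_1,\dots,\gamma_J$, where $\gamma_j$ is a lift of $\gamma_{j-1}$. The $j$th run lies in a copy of some $\cA_{\iota_j}$, and $\iota_1\dots\iota_J$ is the \emph{program} of the tower. Let $Z_J$ be the largest number of towers of height $J$ over an edge, and put
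\begin{equation}\label{eq:W}
W_J=\sum_{\iota_1\dots\iota_J\text{ legal}}m^{\,\#\{\text{free pops}\}}\,K_{\iota_1}\cdots K_{\iota_J}.
\end{equation}

\begin{lemma}\label{lem:tower}
The program of every tower is legal, and $Z_J=O(W_J)$. Conversely, given an infinite legal sequence and a choice of a copy of $\cA_{\iota_j}$ for every $j$, there is an infinite tower over any edge using these copies. Its first $J$ paths depend only on the first $J$ instructions and copies.
\end{lemma}

\begin{proof}
For $j\ge1$ the steps of $\gamma_j$ form a concatenation of blocks. It spells the product $w_j$ of the messages along the $j$th run, inverted on edges traversed backwards.

Let $j\ge2$. Only main vertices are incident with both an $e_1$-edge and an $e_3$-edge. By (W3), a run on $\gamma_{j-1}$ is therefore at a main vertex between some two blocks, and hence at the ends of all blocks. So the runs of $\cA_{\iota_j}$ on $\gamma_{j-1}$ correspond bijectively to the runs of $\cB_{\iota_j}$ on $w_{j-1}$. The word $w_j$ consists of the outputs of this run, with the initial parts of the messages inserted between them.

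The target of $\iota_{j-1}$ occurs in $w_{j-1}$, and no other control state does. Thus $\cB_{\iota_j}$ can read the control letters exactly when this state is the source of $\iota_j$.

Fix a stack $i$, and let $v_j$ be the subword of $w_j$ formed by the letters of this stack. A \emph{$\sigma$-coding} of a word $v$ is a nonempty product of words $[\sigma,x]_i^{\pm1}$ which becomes $v$ when we delete the factors with $x=\square$ and replace the others by $x_i^{\pm1}$. For $j\ge2$ the definitions give the following rules.
\begin{enumerate}[(a)]
\item If $\iota_j$ does not act on stack $i$, then $v_j=v_{j-1}$.
\item If $\iota_j$ pushes $\sigma$ onto stack $i$, then $v_j$ is a $\sigma$-coding of $v_{j-1}$.
\item Suppose that $\iota_j$ pops $\sigma'$ from stack $i$, and $v_{j-1}$ is a $\sigma$-coding of $v$. The letter $\mathsf c_i$ forces the run to be at $0$ at both ends of each code word. The letter $\mathsf b_i$ can then be read if and only if $\sigma'=\sigma$. In that case the run is unique and $v_j=v$.
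\end{enumerate}
If $\iota_1$ pushes $\sigma$ onto stack $i$, then $v_1$ is also a $\sigma$-coding of some word.

Suppose that the pop $\iota_j$ is matched with the push $\iota_h$. The operations on this stack between them are matched among themselves, so induction on $j-h$ gives $v_{j-1}=v_h$. By (c) the two symbols agree. Hence the program is legal. Once the program and the copies are given, there are $O(1)$ choices for the first run, at most $m$ at each later free pop, and at most one at every other step. This gives $Z_J=O(W_J)$.

For the converse, let the first run be an edge of one of the cycles. Rules (a) and (b) then hold for $j=1$ too, with $v_0$ empty, and $v_1$ is empty if $\iota_1$ is a pop. By induction $v_{j-1}$ is empty at every free pop from stack $i$, and we take the run of $\cB_{\iota_j}$ which stays at $0$. At all other steps legality provides the run.
\end{proof}

\section{$D_*$ on the constructed cubes}\label{sec:dim}

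We keep the notation of Section~\ref{sec:construction}. The functions giving the upper estimate will vary only along towers. For a function on the vertices of a graph, call an edge \emph{active} if the function changes along it, and a vertex \emph{active} if it belongs to an active edge.

\begin{lemma}\label{lem:refine}
Let $J\ge1$, let $G\subset\Z^d$ be finite, and let $\varphi:G\to\R$ change by at most $\delta$ along edges. There is $\varphi':G^{(J)}\to\R$ such that:
\begin{enumerate}[(a)]
\item $\varphi'$ changes by at most $\delta\ell^{-J}$ along edges, and has at most $Z_J\ell^J$ times as many active edges as $\varphi$.
\item If $u'$ lies over $u$, then $|\varphi'(u')-\varphi(u)|\le8\delta$. If $u$ is inactive, then so is $u'$, and $\varphi'(u')=\varphi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the edges of the wires over an edge its \emph{children}. An edge has at most one parent. If it is incident with a vertex over $u$, then its parent, if it exists, is incident with $u$.

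The top path $\gamma_J$ of a tower consists of $\ell^J$ distinct descendants of its base edge. Top paths of different towers have no common edge. Indeed, the ancestors of a common edge show that the bases agree, and then, level by level, that the runs agree at one position and hence everywhere.

Define an antisymmetric function $\omega$ on the oriented edges of $G^{(J)}$ as follows. Along the top path of each tower over $(u,v)$ it equals $(\varphi(v)-\varphi(u))\ell^{-J}$. On all other edges it is $0$.

Let $\eta'$ be a non-backtracking walk in $G^{(J)}$ from a vertex over $u$ to a vertex over $v$. Let $\eta$ be its projection to $G$, with consecutive repetitions removed. Call the steps of a walk other than the first and the last its \emph{inner} steps. We claim that $\eta'$ consists of
\begin{itemize}
\item the top path of a tower over each inner step of $\eta$, and
\item at most $6\ell^J$ further steps, each of which has either no ancestor in $G$ or an ancestor incident with $u$ or $v$.
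\end{itemize}

Let $J=1$. Having entered a star along a leg, $\eta'$ can leave it only through the hub and a leg ending on another face. So $\eta$ is non-backtracking, and $\eta'$ contains a whole wire over each inner step. The rest of $\eta'$ lies in the wires over the first and last steps and in at most one more leg at each end. This proves the claim for $J=1$, and shows that the lengths satisfy $|\eta'|\le(|\eta|+2)\ell$.

For general $J$, apply this to the successive projections of $\eta'$. At every level, the paths already found over the inner steps of $\eta$ consist of inner steps, so they are lifted entirely. Every other step has no parent, or is a child of one of the further steps at the previous level, or is a child of an edge incident with an endpoint of the walk at that level. This gives the assertion about ancestors. Iterating the length estimate gives $|\eta'|\le(|\eta|+4)\ell^J$, and the claim follows.

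The claim shows that
\begin{equation}\label{eq:integral}
\Big|\sum_{\eta'}\omega-\big(\varphi(v)-\varphi(u)\big)\Big|\le8\delta,
\end{equation}
and that the left side is $0$ if $u$ and $v$ are inactive. Applying \eqref{eq:integral} to a cycle traversed many times, we see that $\omega$ has sum $0$ on every cycle. So $\omega$ is the increment of a function $\varphi'$, unique up to a constant on each component of $G^{(J)}$.

In each component choose a vertex $u'$, over an inactive vertex if possible. Normalize by $\varphi'(u')=\varphi(u)$, where $u'$ lies over $u$. Then (a) holds by the definition of $\omega$. Part (b) follows from \eqref{eq:integral}, its case of equality to $0$, and the fact that active edges descend from active edges.
\end{proof}

\begin{lemma}\label{lem:Fthin}
If $z>0$ and $Z_J\le e^{zJ}$ for some $J$, then $F$ is $(z,\ell)$-thin. If $Z_J=0$ for some $J$, then $F$ is totally disconnected.
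\end{lemma}

\begin{proof}
Starting from $\varphi$ and $\delta=1$, iterate Lemma~\ref{lem:refine} to get functions $\varphi_k$ on $G^{(kJ)}$. Along any decreasing sequence of cells their values converge, with error at most $16\ell^{-kJ}$ at stage $k$. Cells with a common point are equal or adjacent, so the limits define a function $f$ on $G+F$. It is constant on the cell of any inactive vertex. Thus
\begin{equation}\label{eq:osc}
\begin{gathered}
\osc_Ef\le C\ell^{-n}\text{ for all cells $E$ of level $n$, and}\\
f\text{ is non-constant on only }O\big((e^z\ell)^n\big)\text{ of them},
\end{gathered}
\end{equation}
where $C$ does not depend on $G$. Also $|f-\varphi(u)|\le16$ on $u+F$, and $f=\varphi(u)$ there if $u$ is inactive. As $\ell\ge N$, properties (T1)--(T3) follow.

If $Z_J=0$, then $f$ is continuous and has finitely many values. Taking $G=\{0\}^{(k)}$ with $k$ large and $\varphi$ an indicator function, we see that such functions separate the points of $F$.
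\end{proof}

We now make the set connected without making it thicker. Put $o=(1,\dots,1)\in\Z^d$. Let $\hF\subset\R^{d+1}$ be the fractal cube with the same $N$ and the following digits:
\begin{align*}
&\text{the \emph{floor} }\cD\times\{1\},&&\text{a \emph{post} $(x,2)$ for every hub $x$},\\
&\text{the \emph{ceiling} }\{1,\dots,N-2\}^d\times\{3\},&&\text{the \emph{mast} }\{o\}\times\{0,\dots,N-1\}.
\end{align*}
By (W4), a post is adjacent only to the digits directly below and above it, and the mast is adjacent to other digits only at height $3$. The cube $\hF$ is facial and its digits form a connected graph, so $\hF$ is connected by Hata's criterion \cite{Hat}.

The points using only floor digits form the copy $F_0=F\times\{1/(N-1)\}$ of $F$. The $2d$ side faces of the unit cube meet $\hF$ only in $F_0$. The bottom and top faces meet it in one point each, which we call its \emph{poles}.

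\begin{lemma}\label{lem:hatthin}
If $z>0$ and $Z_J\le e^{zJ}$ for some $J$, then $\hF$ is $(z,\ell)$-thin.
\end{lemma}

\begin{proof}
First we define $g:\hF\to[0,1]$. If the expansion of a point starts with exactly $n\le\infty$ mast digits $(o,k_1),(o,k_2),\dots$, put
\[
g=\sum_{j\le n}k_jN^{-j}+N^{-n}\frac3{N-1}.
\]
Then $g$ is $0$ at the bottom pole, $1$ at the top pole, and $3/(N-1)$ on the side faces and on all first level cells outside the mast. As $\frac1N\big(3+\frac3{N-1}\big)=\frac3{N-1}$, the values agree wherever two first level cells meet. By self-similarity $g$ is well defined. It is non-constant on only $N^n$ cells of level $n$, with oscillation $N^{-n}$ on each. To \emph{interpolate} between $a$ and $b$ on a cell will mean to use the rescaled copy of $a+(b-a)g$ on it.

Let $G\subset\Z^{d+1}$ and $\varphi$ be given. Apply the construction of Lemma~\ref{lem:Fthin} to each horizontal layer of $G$. This defines $f$ on $G+F_0$, with the properties \eqref{eq:osc}. Call a cell of $G+\hF$ a \emph{floor cell} if all its digits are in the floor. This includes the cells of level $0$. For each floor cell $E$, choose a value $f_E$ of $f$ on the copy of $F_0$ in $E$.

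Extend $f$ as follows. On the ceiling and mast subcells of a floor cell $E$, let $f=f_E$. On the post above a floor subcell $E'$ of $E$, interpolate between $f_{E'}$ and $f_E$. Both poles of every floor cell $E$ receive the value $f_E$, and horizontally adjacent floor cells meet only in $G+F_0$. So the values agree at every contact, except between vertically adjacent cells of level $0$. If $E^+$ is such a cell directly above $E$, we change $f$ on the top mast subcell of $E$, interpolating there between $f_E$ and $f_{E^+}$. Now $f$ is well defined and satisfies (T1).

The extension does not increase the oscillation on floor cells of positive level. Apart from the finitely many mast cells just mentioned, non-constant interpolations occur only in floor cells on which $f$ was non-constant. By \eqref{eq:osc}, there are thus $O((e^z\ell)^j)$ of them at level $j+1$, each with oscillation $O(\ell^{-j})$. For $n>j$, each contains at most $N^{n-j}$ level $n$ cells on which $f$ varies, with oscillation $O(\ell^{-j}N^{j-n})$. This gives (T2), and summing over $j$ gives (T3).
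\end{proof}

Put $\overline z=\max\{0,\limsup_J\frac1J\log W_J\}$, with $W_J$ as in \eqref{eq:W}.

\begin{theorem}\label{thm:dim}
Let $X$ be $F$ or $\hF$, and let $0\le\alpha<1$. Then
\[
\dlb(\alpha,X)\le\frac{\overline z}{\log N},\qquad\dim_CX\le1+\frac{\overline z}{\log\ell}.
\]
If $\iota_1\iota_2\dots$ is an infinite legal sequence and $\underline z=\liminf_J\frac1J\sum_{j\le J}\log K_{\iota_j}$, then $X$ contains a non-degenerate continuum, and
\[
D_*(\alpha,X)\ge\frac{\underline z}{\log N},\qquad\dim_CX\ge1+\frac{\underline z}{\log\ell}.
\]
If there is no infinite legal sequence, then $\overline z=0$ and $F$ is totally disconnected.
\end{theorem}

\begin{proof}
For $z>\overline z$, Lemma~\ref{lem:tower} gives $Z_J\le e^{zJ}$ for large $J$. The upper bounds follow from Lemmas~\ref{lem:thin}, \ref{lem:Fthin} and \ref{lem:hatthin}. If there is no infinite legal sequence, then $W_J=Z_J=0$ for large $J$ by K\H onig's lemma, and the last assertion follows.

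For the lower bounds take $G=\{0,e_1\}$. Two adjacent first level cells of $X$ contain a copy of $G+F$. Put $\Pi_J=K_{\iota_1}\cdots K_{\iota_J}$. The possible choices of copies in Lemma~\ref{lem:tower} give $\Pi_J$ top paths in $G^{(J)}$. They are vertex-disjoint, since the $j$th digit of a vertex determines the $j$th copy.

Choose the copies independently and uniformly at random. The unions of the cubes of the paths $\gamma_J$ decrease to a random continuum $\gamma\subset G+F$. It meets every cube of every $\gamma_J$, so it is non-degenerate. A set of diameter at most $N^{-J}$ meets $\gamma$ with probability at most $3^d/\Pi_J$. Summing over covers, we find that every compact set which $\gamma$ meets with positive probability has Hausdorff dimension at least $\underline z/\log N$.

Fix two distinct points $x,y$ on one realization of $\gamma$. For any neighborhoods of $x$ and $y$, the continuum $\gamma$ meets both with positive probability. If $f$ is continuous and $r$ is strictly between $f(x)$ and $f(y)$, then $\gamma$ therefore meets $f^{-1}(r)$ with positive probability. The condition $f(x)\ne f(y)$ is open and dense in $C_1^\alpha(X)$, which proves the bound on $D_*$.

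Seen in $X$, the $\Pi_J$ paths are disjoint chains of at most $\ell^J+1$ cubes of level $J+1$. Each passes through $q+1$ cubes of level $2$ lying in a row, so it contains a member of $\Gamma_{J-1}(Q)$ for a level $2$ cube $Q$. A fixed proportion of them share the same $Q$. By H\"older's inequality, $M_{p,J-1}\ge c_p\Pi_J\ell^{J(1-p)}$ for $p\ge1$, with $c_p>0$. For $p<1$ we have $M_{p,J-1}\ge M_{1,J-1}\ge1$. Theorem~\ref{thm:Car} completes the proof.
\end{proof}

\section{Undecidability and the possible values}\label{sec:main}

A Turing machine can be run on a \emph{left} and a \emph{right} stack, with the scanned symbol on top of the right one. A step starts by popping this symbol. To move right, we push the new symbol onto the left stack. To move left, we push it onto the right stack and then transfer one symbol from the left stack to the right one. Halting states get no instructions. The resulting stack machine has an infinite legal sequence if and only if the Turing machine is immortal, since the free pops describe the initial tape.

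\begin{theorem}\label{thm:undecidable}
Let $0<\varepsilon<1$ be rational. From a Turing machine $T$ one can compute a fractal cube $F\subset\R^3$ with $\dim_HF\le2+\varepsilon$, and a connected fractal cube $\hF\subset\R^4$, such that the following holds for $X\in\{F,\hF\}$ and all $0\le\alpha<1$.
\begin{enumerate}[(a)]
\item If $T$ is not immortal, then $F$ is totally disconnected, $D_*(\alpha,X)=\dlb(\alpha,X)=0$, and $\dim_{tH}X$ and $\dim_CX$ are at most $1$.
\item If $T$ is immortal, then $F$ contains a non-degenerate continuum, $D_*(\alpha,X)\ge1-\varepsilon$, and $\dim_{tH}X$ and $\dim_CX$ are at least $2-\varepsilon$.
\end{enumerate}
Consequently, total disconnectedness of fractal cubes in $\R^3$ is undecidable. No algorithm approximates any of $D_*(\alpha,\cdot)$, $\dlb(\alpha,\cdot)$, $\dim_{tH}$, $\dim_C$ within a fixed error less than $1/2$, either on fractal cubes in $\R^3$ or on connected fractal cubes in $\R^4$.
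\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:draw} to the stack machine of $T$, with $d=3$ and all multiplicities equal to $K=\lfloor\varepsilon_0N\rfloor$. As $N\to\infty$ we have $\#\cD=O(N^2)$ and $\log K/\log\ell\to1$. So we can search for an $N$ with $\#\cD\le N^{2+\varepsilon}$ and $K\ge\ell^{1-\varepsilon}$. Every infinite legal sequence has $\underline z=\log K$. Now (a) and (b) follow from Theorems~\ref{thm:dim} and \ref{thm:BBE}, and the rest from Theorem~\ref{thm:Hooper}.
\end{proof}

\begin{corollary}
It is undecidable whether two fractal cubes in $\R^3$ are homeomorphic, whether they are quasisymmetrically equivalent, and whether they are bi-Lipschitz equivalent.
\end{corollary}

\begin{proof}
Take $F$ as above, with $N$ so large that $\#\cD\le(N/2)^3$. Let $F'$ have the same $N$ and the same number of digits, all with even coordinates. Then $F'$ is totally disconnected. Xi and Xiong \cite{XX} proved that totally disconnected fractal cubes in $\R^d$ with the same $N$ and the same number of digits are bi-Lipschitz equivalent. Thus $F$ and $F'$ are bi-Lipschitz equivalent in case (a), and not homeomorphic in case (b).
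\end{proof}

To prescribe the dimension exactly, we need a machine which limits the frequency of one instruction, whatever its stacks initially contain. Following the idea of \cite{HM}, we use a binary counter for this.

\begin{lemma}\label{lem:counter}
There is an absolute positive integer $\tau$ with the following property. For each upper semicomputable $\beta\in(0,1)$ there are a stack machine, one of its instructions $\star$, and a constant $C_0$ such that the following holds. If $\star$ has multiplicity $K$, all other multiplicities are $1$, and
\[
z:=\frac{\beta\log K}{\tau}\ge C_0,
\]
then $\overline z=z$, and some infinite legal sequence has $\underline z=z$.
\end{lemma}

\begin{proof}
Take a Turing machine $T$ with a one-way infinite tape which, started on a binary sequence $b_1b_2\dots$, halts if and only if $\sum b_i2^{-i}>\beta$. It compares the partial sums with the terms of a computable sequence with infimum $\beta$, and never moves off the left end of the tape.

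Our machine has five stacks: main, buffer, clock, left and right. The main stack holds pairs of bits $(x_1,b_1),(x_2,b_2),\dots$, listed from the top. The machine works in \emph{rounds}, each beginning in the same control state.
\begin{enumerate}
\item Push a marker onto the buffer and onto the clock. Pop pairs $(x,b)$ from the main stack and push $(1-x,b)$ onto the buffer, up to and including the first pair with $x=0$. The number $i$ of these pairs is the \emph{depth} of the round. Remember $b_i$ in the control state.
\item Pop the buffer through the marker. Return each pair to the main stack, push its second bit onto the right stack, and push a token onto the clock.
\item Pop the clock through the marker. For each token perform one step of $T$ on the left and right stacks, beginning in the initial state of $T$. If $T$ halts, no further instruction is available.
\item If $b_i=1$, execute $\star$, which leaves the stacks alone. Begin a new round.
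\end{enumerate}
Insert idle instructions so that a round of depth $i$ has exactly $Ai+B$ instructions, with absolute positive integers $A,B$. Put $\tau=\sum_{i\ge1}2^{-i}(Ai+B)=2A+B$.

A round adds $1$ to the binary counter $x_1x_2\dots$ and preserves the bits $b_i$. In its $i$ steps $T$ reads only the $i$ tape cells just supplied. So only the main stack is popped below its level at the start of the round.

Start with all $x_i=0$ and $\sum b_i2^{-i}=\beta$. The machine runs forever. The first $n$ rounds have depth at most $1+\log_2n$, and $n2^{-i}+O(1)$ of them have depth $i$. They contain $\tau n+o(n)$ instructions, of which $\beta n+o(n)$ are $\star$. Hence $\underline z=z$ for this sequence, and $\overline z\ge z$.

Now consider any legal sequence of length $J$. It consists of complete rounds, preceded and followed by possibly incomplete ones. Let $J'$ be the total length of the two incomplete parts and of one longest complete round, if there is any. After the first incomplete part, the number of free pops is at most the greatest depth reached in the main stack. So there are at most $J'$ free pops in all. The sequence is determined by its first state and the symbols of its free pops. Thus there are $O((\#\Sigma)^{J'})$ sequences with given $J$ and $J'$.

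It remains to count the occurrences of $\star$. Let $\beta_k$ be the maximum of $\sum_{i\le k}b_i2^{-i}$ over the inputs on which $T$ survives $k$ steps. By compactness, $\limsup_k\beta_k\le\beta$. Among any $2^k$ consecutive complete rounds, exactly $2^{k-i}$ have depth $i$ for each $i\le k$, and one has greater depth. In that round $T$ survives $k$ steps. So such a group contains at most $2^k\beta_k+1$ occurrences of $\star$, and has at least $2^k\sum_{i\le k}2^{-i}(Ai+B)$ instructions.

The rounds not counted in $J'$ can be divided into such groups, with fewer than $2^{k+1}$ rounds left over. Given $\varepsilon>0$ and choosing $k$ large, we see that $\star$ occurs at most $(\beta/\tau+\varepsilon)(J-J')+O_\varepsilon(1)$ times. With $C_0=\log(m\#\Sigma)$, we obtain
\[
W_J=O_{\varepsilon,K}\Big(\sum_{J'=0}^Je^{C_0J'}e^{(z+\varepsilon\log K)(J-J')}\Big).
\]
Since $z\ge C_0$ and $\varepsilon$ is arbitrary, $\overline z\le z$.
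\end{proof}

\begin{theorem}\label{thm:values}For a real number $t\ge0$ the following are equivalent.
\begin{enumerate}[(a)]
\item $t$ is upper semicomputable.
\item There is a connected fractal cube $X$ with $D_*(\alpha,X)=\dlb(\alpha,X)=t$ for every $0\le\alpha<1$.
\item There is a fractal cube $X$ with $\dim_{tH}X=1+t$.
\item There is a fractal cube $X$ with $\dim_CX=1+t$.
\end{enumerate}
The cubes in (c) and (d) can also be taken connected.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:BBE}, (b) implies (c) with the same cube. By Proposition~\ref{prop:usc}, each of (c) and (d) implies (a).

Assume (a). For $t=0$ the interval $[0,1]$ satisfies (b) and (d). For $t>0$ choose an integer $c>t\tau$, and take the machine of Lemma~\ref{lem:counter} for $\beta=t\tau/c$. Apply Lemma~\ref{lem:draw} with $d=3(c+1)$. For large $N$, both $K=N^c$ and $K=\ell^c$ are at most $(\varepsilon_0N)^{c+1}$, and both satisfy the condition $z\ge C_0$. The first choice gives $\overline z=\underline z=t\log N$, and the second gives $\overline z=\underline z=t\log\ell$. By Theorem~\ref{thm:dim}, the connected cube $\hF$ satisfies (b) in the first case and (d) in the second.
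\end{proof}

We close the section with two remarks.

\begin{remark}
Neither $\dim_{tH}$ nor $\dim_C$ takes values in $(0,1)$ on fractal cubes. For the first this is immediate from the definition. For the second, $M_{1,k}$ is either at least $1$ or equal to $0$, and in the latter case $M_{p,k}=0$ for every $p$. Both dimensions vanish on the middle-third Cantor set. So Theorem~\ref{thm:values} determines the full set of values of each.
\end{remark}

\begin{remark}
Non-computable values occur in low dimensions. In Lemma~\ref{lem:counter}, take a non-computable $\beta$ and a fixed large $K$, and then apply Lemma~\ref{lem:draw} with $d=3$ and $N$ large. We get $F\subset\R^3$ and a connected $\hF\subset\R^4$ with
\[
D_*(\alpha,\cdot)=\frac{\beta\log K}{\tau\log N}\quad(0\le\alpha<1),\qquad\dim_C=1+\frac{\beta\log K}{\tau\log\ell}.
\]
Neither number is computable.
\end{remark}

\section{Open problems}\label{sec:open}

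The construction leaves several cases untouched.

\begin{question}
Are $\dim_{tH}F$, $\dim_CF$ and, for rational $\alpha$, $D_*(\alpha,F)$ computable for fractal squares? Our wires must pass each other without touching, which uses the third dimension. We also do not know the answer for connected fractal cubes in $\R^3$.
\end{question}

\begin{question}
Which functions $\alpha\mapsto D_*(\alpha,F)$ occur for connected fractal cubes? Theorem~\ref{thm:values} settles this only for functions which are constant on $[0,1)$.
\end{question}

\begin{question}
Which numbers are conformal dimensions of boundaries of hyperbolic groups? Can the pair of labellings of $\cA$, by directions and by wires, be used to carry the construction over to graphs of free groups?
\end{question}

\end{document}
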